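# Integration in exponential $T$-convex valued fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a power-bounded o-minimal theory $T$, Yin's motivic integral describes definable sets with volume forms in a $T$-convex valued field in terms of the RV-sort. We show that this description fails for every other $T$, and we find a replacement. In each dimension $k\ge2$ we build a semigroup from the residue field and the definable submodules of the valued field. It embeds in the Grothendieck semigroup for every $T$. The embedding is an isomorphism over all parameter models exactly when $T$ has asymptotic integration, as do $\mathbb R_{\exp}$, $\mathbb R_{\mathrm{an},\exp}$ and the Pfaffian closure of $\mathbb R_{\mathrm{an}}$. For such theories and $k\geq 3$, the order of magnitude of the volume is a complete invariant of sets with $\Gamma$-volume forms.

## 1. Introduction

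Let $T$ be a complete o-minimal theory extending that of real closed fields. Let $O$ be a proper $T$-convex subring [DL] of a sufficiently saturated model $\mathrm{VF}$, with maximal ideal $M$ and residue field $\Bbbk$. Put $\mathrm{RV}=\mathrm{VF}^\times/(1+M)$. Parameters come from a small elementary submodel $S$ of $(\mathrm{VF},O)$.

The category $\mu\mathrm{VF}[k]$ consists of definable subsets of $\mathrm{VF}^k$ with a volume form known up to a factor in $1+M$. In $\mu_\Gamma\mathrm{VF}[k]$ the form is known only up to a positive unit. Following Hrushovski and Kazhdan [HK], Yin [Y1, Theorem 5.28] obtains for power-bounded $T$ an isomorphism
$$\mathbf K_+\mu\mathrm{VF}[k]\longrightarrow \mathbf K_+\mu\mathrm{RV}[k]/\mu\mathrm{I_{sp}},\tag{1.1}$$
where $\mu\mathrm{I_{sp}}$ is generated by blowups. Stout and Vermeulen [SV] extend this to effective 1-h-minimal fields. By Miller's dichotomy [Mi], the remaining o-minimal theories define an exponential. Their $T$-convex fields are not 1-h-minimal, because no finite set prepares $\mathrm{rv}(\exp x)$. An intermediate structure is treated in [Y2], without volume forms.

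In fact (1.1) is false for every exponential $T$ and every $k\ge1$ (Proposition 5.1). We replace RV by two smaller ingredients. The first is the category $\mu\Bbbk[k]$ of definable subsets of $\Bbbk^k$ with volume forms of constant valuation, called the weight. The second is the chain $\mathrm{Mod}[k]$ of definable $O$-submodules of VF, under sum. For $k=2$, its top element is replaced by the group $\mathbb Z^2$. We impose the congruence $\equiv$ generated by
$$([\Bbbk^k,a],0)\equiv(0,aO),\qquad (u,0)\equiv(u,aM)\quad\text{for }u\neq0\text{ of weight }v(a).\tag{1.2}$$

Say that $T$ has asymptotic integration if every nowhere zero definable function of one variable is a derivative up to a unit factor. For such $T$ and all $k\ge2$, Theorem 5.5 gives canonical isomorphisms
$$\int_+:\mathbf K_+\mu\mathrm{VF}[k]\longrightarrow(\mathbf K_+\mu\Bbbk[k]\oplus\mathrm{Mod}[k])/{\equiv},\qquad \int_+:\mathbf K_+\mu_\Gamma\mathrm{VF}[k]\longrightarrow\mathrm{Mod}[k].$$
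The lifting maps that they invert exist and are injective for every o-minimal $T$. The hypothesis is also necessary: if either lifting map is onto in a single dimension $k\ge2$, for all $S$, then $T$ has asymptotic integration.

In dimension one we give only generators (Lemma 4.3). We construct no analogue of the bounded integral of [Y1], and we do not decide whether every exponential theory has asymptotic integration.

Measures on nonarchimedean o-minimal fields were constructed by Maříková and Shiota [MS] and by Kaiser [K]. Our concern is the universal measure, and hence classification. The method of §2.3 is modelled on Rosenlicht's treatment of Hardy fields of finite rank [R]. Asymptotic integration in o-minimal structures is studied for germs in [MiS] and at general cuts in [F1].

## 2. Definability in $T$-convex valued fields

### 2.1. Preliminaries

We assume, as we may, that $T$ is universal and eliminates quantifiers. "Definable" means over $S$, and "$T$-definable" means definable over $S$ without $O$. The $T$-model generated by $S$ and $a$ is $S\langle a\rangle$. If $a$ is independent over $S$, we regard its elements as germs of $T$-definable functions and differentiate them.

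The usual valuation is $v$. We write $a\preceq b$, $a\prec b$, $a\asymp b$, $a\sim b$ when $a/b$ lies in $O$, $M$, $O^\times$, $1+M$, respectively. The positive and negative parts of a set $X$ are $X^\pm$. A *module* is an $O$-submodule of VF.

**Fact 2.1.**

1. The theory $T_{\mathrm{convex}}$ of $(\mathrm{VF},O)$ is complete and weakly o-minimal, and eliminates quantifiers [DL, §3]. Hence every $S\langle a\rangle$ is an elementary submodel, there are definable Skolem functions, and definable functions into VF are piecewise $T$-definable.
2. In a simple extension of the $T$-model $S$, the $T$-convex rings lying over $O(S)$ are the convex hull $O_1$ of $O(S)$ and $O_2=\{z:|z|<s\text{ whenever }O(S)<s\in S\}$ [DL, 3.6]. They may coincide.
3. The field $\Bbbk$ is a $T$-model, and the definable subsets of $\Bbbk^n$ are those definable in it over $\Bbbk(S)$ [D, Theorem A].

By compactness, a definable condition that holds at a cut of $S$ for both rings in (2) holds on an interval around the cut.

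The *segments* are $(0,1)$, $M^+$ and $O^+$. An *edge* of a convex set is an upper or lower cut of it not given by a point or by $\pm\infty$.

**Lemma 2.2.** *Every edge of a definable convex set is the image of the upper edge of $O$ under a $T$-definable monotone map. Up to a finite set, every definable subset of VF is a finite disjoint union of images of segments under $T$-definable continuous strictly monotone maps.*

*Proof.* The set is a Boolean combination of intervals and sets $g^{-1}(O)$, with $g$ $T$-definable. By monotonicity, near an edge it is the image of $\{x\in O:x>c\}$ or of $\{x:O<x<c\}$. These are Möbius images of $O^+$ and $M^+$. What remains consists of intervals. ∎

**Lemma 2.3.** *The residue field of a simple extension $S\langle x\rangle$ has rank at most one over $\Bbbk(S)$. Call the extension* residual *if the rank is one. If $O_1\ne O_2$, then $O_2$ is residual and $O_1$ is not.*

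*Proof.* Two elements of $O(S\langle x\rangle)$ are monotone $O$-valued functions on a convex set containing $x$. Their residues trace out a definable subset of $\Bbbk^2$ with empty interior, so they are dependent.

A positive $\tau\in O_2\smallsetminus O_1$ has residue above $\Bbbk(S)$, which therefore generates the residue field of $O_2$. The residue of any $z\in O_1$ is a bounded definable function of it. If $b\in O(S)$ lifts the limit of that function at $+\infty$, then $z-b$ is infinitesimal for $O_1$. ∎

For $C=O^+$ or $M^+$, say that $x$ is *at the edge of $C$* over $S$ if $C(S)<x\in C$. This is a complete type.

**Lemma 2.4.** *For such $x$, $S$ is cofinal in $S\langle x\rangle$. If $C=O^+$, then $M(S)$ is cofinal in $M(S\langle x\rangle)$. If $C=M^+$, then $O(S)$ is cofinal in $O(S\langle x\rangle)$.*

*Proof.* A $T$-definable function is continuous, hence bounded, on some closed interval around the cut. The valuation ring of $S\langle x\rangle$ is $O_2$ in the first case and $O_1$ in the second. ∎

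### 2.2. Residually generic points

For $W\subseteq\Bbbk^k$ put $W^\sharp=\mathrm{res}^{-1}(W)$. A point $\xi\in O^k$ is *residually generic* if $\mathrm{res}\,\xi$ is independent over $\Bbbk(S)$. By Lemma 2.3, $\xi$ is then independent over $S$, and $\mathrm{res}\,\xi$ generates $\Bbbk(S\langle\xi\rangle)$. Versions of the next lemma appear in [D], [Ma] and [Y1].

**Lemma 2.5.** *Let $\xi\in O^k$ be residually generic and $g\in S\langle\xi\rangle$.*

1. *Every definable set containing $\xi$ contains $W^\sharp$ for some definable open $W\ni\mathrm{res}\,\xi$.*
2. *If $g$ lies in a definable module, so does every $\partial_ig$. If $g\in O$, then on some such $W^\sharp$ it induces a function $\bar g$ on $W$, and $\partial_ig$ induces $\partial_i\bar g$.*
3. *If $k=1$ and $g'\in O$, then $g\in S+O$.*

*Proof.* (1) By weak o-minimality, a subset of VF definable over a model splits only finitely many residue classes, all defined over that model. Moving one coordinate at a time, we see that our set contains $\xi+M^k$. The residue classes it contains form a definable subset of $\Bbbk^k$, and the generic point $\mathrm{res}\,\xi$ is interior to this subset.

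(2) The function $\bar g$ exists by (1). Fixing the other coordinates, we may assume that $k=1$. We may also assume that on $W^\sharp$ the derivative $g'$ is monotone and $g$ takes values in the module. For every small positive unit $h$, $g'(\xi)$ lies between the difference quotients with steps $\pm h$. Both claims follow.

(3) Apply the mean value theorem between $\xi$ and an $S$-point of a suitable $W^\sharp$. ∎

By compactness, a definable property of all residually generic points holds outside $W^\sharp$ for some definable $W$ with $\dim W<k$.

### 2.3. Asymptotic integration

**Definition 2.6.** $T$ has *asymptotic integration* if, for every $S$, every definable $f:\mathrm{VF}\to\mathrm{VF}^\times$ has an *asymptotic primitive*: a definable $F$ with $F'\asymp f$ outside a finite set.

By compactness, it suffices to find $F$ at each nonrealized type. Such a $T$ is exponential. Indeed, in a power-bounded theory $xF'(x)$ tends to $0$ or $\pm\infty$ as $x\to+\infty$ [Mi], so $1/x$ has no asymptotic primitive.

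**Lemma 2.7.** *Let $T$ be exponential, $\xi\in O$ residually generic, and $g\in S\langle\xi\rangle^\times$ with $v(g)\notin v(S^\times)$. Then $F=g^2/g'$ satisfies $F\prec g$ and $F'\sim g$. No element of $S$ lies between $|F|$ and $|g|$.*

*Proof.* If $g'/g\in O$, then $\log|g|\in S+O$, contrary to the hypothesis. So $g/g'\in M$, and $F'=g(1+(g/g')')\sim g$ by Lemma 2.5(2). If $|F|\le s\le|g|$ with $s\in S$, the same lemma gives $F'\in sO$, so $g\asymp s$, a contradiction. ∎

**Proposition 2.8.** *Let $T$ be exponential, $T^*$ an o-minimal expansion of $T$, and $T_0$ a power-bounded reduct of $T^*$. Suppose that, in every simple extension $R\langle x\rangle$ of $T^*$-models, each element lies in a $T_0$-model of finite rank over $R$ that is closed under $d/dx$. Then $T$ has asymptotic integration.*

*Proof.* Asymptotic primitives descend to elementary submodels. So we may assume that $S$ and VF are reducts of models of $T^*_{\mathrm{convex}}$. Fix $x\notin S$ and put $K=S\langle x\rangle$. If $K$ is residual, write $f\,dx=g\,d\xi$ with $\xi$ residually generic. Then either a constant multiple of $\xi$ works, or Lemma 2.7 applies.

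Suppose $K$ is not residual. Then, for $u,\varepsilon\in K$,
$$u\notin S+O,\quad \varepsilon\in O\quad\Longrightarrow\quad d\varepsilon/du\in M.\tag{2.1}$$
Otherwise there is $c\in O(S)$ such that $|\varepsilon|<c$ and $|d\varepsilon/du|>1/c$ on an $S$-interval containing $u$. This interval has length at most $2c^2$, so $u\in S+O$.

Put $\partial=f^{-1}d/dx$, $h_0=\partial x$ and $h_{n+1}=\partial\log|h_n|$. We are done if some $\gamma_n=v(h_n)$ lies in $v(S^\times)$, so assume that none does. If $\varepsilon=h_m/h_n\in O$, then (2.1) gives
$$\varepsilon(h_{m+1}-h_{n+1})=\partial\varepsilon\prec h_{m+1},\,h_{n+1}.$$
Thus $\gamma_m=\gamma_n$ implies $\gamma_{m+1}=\gamma_{n+1}$, and $\gamma_m\neq\gamma_n$ implies $|\gamma_{m+1}-\gamma_{n+1}|<|\gamma_m-\gamma_n|$.

All the $h_n$ lie in one $T_0$-model of finite rank over $S$. By the Wilkie inequality [D, §5], its value group modulo $v(S^\times)$ has finite dimension over the field of exponents of $T_0$. So there is a nontrivial relation $\sum\lambda_n\log|h_n|\in S+O$ whose nonzero coefficients are units of $S$. Applying $\partial$ and (2.1), we find that two of the $\gamma_{n+1}$ coincide.

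The sequence $(\gamma_n)$ is therefore eventually periodic, and $|\gamma_{n+1}-\gamma_n|$ cannot decrease forever. Hence $\gamma_{n+1}=\gamma_n$ for some $n$. Then $\partial(1/h_n)=-h_{n+1}/h_n$ is a unit. ∎

**Corollary 2.9.** *Let $\mathcal R$ be a polynomially bounded o-minimal expansion of the real field. Asymptotic integration holds for all exponential reducts of the following structures:*

1. *$(\mathcal R,\exp)$, if $\mathcal R$ defines $\exp$ on $[0,1]$;*
2. *the Pfaffian closure of $\mathcal R$, if $\mathcal R$ has analytic cell decomposition.*

*In particular it holds for $\mathbb R_{\exp}$ and $\mathbb R_{\mathrm{an},\exp}$.*

*Proof.* Take $T_0=\mathrm{Th}(\mathcal R)$. By the chain rule, a $T_0$-model generated over $R$ is closed under $d/dx$ once it contains the derivatives of its generators.

In (1), definable functions are piecewise compositions of $\mathcal R$-definable functions, $\exp$ and $\log$ [DS, Theorem B]. Take the subterms as generators.

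In (2), every definable set is a finite union of images of definable integral manifolds of $\mathcal R$-definable distributions, under coordinate projections that are immersions on them [LS, Corollary 1 and the fiber cutting lemma]. Apply this to the $C^1$ cells of the graph of a family $f(t,x)$. For fixed $t$, lift the graph definably to a curve $w(x)$ on such a manifold. Then $w'$ is the unique vector of the distribution at $w$ with $dt=0$ and $dx=1$. So $w'$ is an $\mathcal R$-definable function of $w$, and we take the coordinates of $w$ as generators. ∎

## 3. Grothendieck semigroups

In this section $T$ is arbitrary.

### 3.1. Definable sets with volume forms

**Definition 3.1.** An object of $\mu\mathrm{VF}[k]$ is a finite disjoint union of definable pairs $(A,f)$, with $A\subseteq\mathrm{VF}^k$ and $f:A\to\mathrm{VF}^\times$. We omit $f$ when it is $1$. A morphism $(A,f)\to(B,g)$ is a definable bijection $F$, up to sets of dimension less than $k$, with
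$$f\sim(g\circ F)\,\mathrm{Jcb}\,F.$$
In $\mu_\Gamma\mathrm{VF}[k]$ we only ask that the ratio of the two sides be a positive unit, and we write $\cong_\Gamma$.

Since forms lift to VF, these categories have the same Grothendieck semigroups as those of [Y1]. Permuting coordinates changes at most the sign of the form. All families of objects below are stable under this change, so we permute coordinates freely.

**Remark 3.2.** We use three principles repeatedly.

* *Absorption.* Write $x\le y$ if $y=x+z$ for some $z$. If $e=2e\le x$, then $x+e=x$.
* *Fiberwise arguments.* Decompositions and isomorphisms of the fibers of an object over points $x$, each defined over $S\langle x\rangle$, can be chosen piecewise uniformly by compactness. They then glue over the base.
* *Rescaling.* If $G$ is a definable module and $Y\cong_\Gamma Y'$, then $Y\times G^\pm\cong Y'\times G^\pm$: multiply the last coordinate by the unit in question. If $G=\mathrm{VF}$, any positive ratio can be absorbed in this way.

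The maps $2x$ and $1-1/x$, together with reflection, give
$$(0,1)\cong_\Gamma(0,1)\sqcup(0,1)\cong_\Gamma M^+\sqcup O^-\cong_\Gamma M^-\sqcup O^+.\tag{3.1}$$
For $k\ge2$ and a definable module $I$, put $E_I=(0,1)^{k-1}\times I^+$ and $e_I=[E_I]\in\mathbf K_+\mu\mathrm{VF}[k]$.

**Lemma 3.3.**

1. *Reversing the sign of the form fixes $e_I$, and $e_I+e_J=e_{I+J}$.*
2. *A product of $k\ge2$ sets among $(0,1),M^\pm,O^\pm$ has class $e_M$ if some factor is $M^\pm$. Otherwise it has class $e_O$ if some factor is $O^\pm$.*
3. *The classes $[\mathrm{VF}^+\times Y]$, for nonzero $Y\in\mu\mathrm{VF}[1]$, form a group with neutral element $e_{\mathrm{VF}}$. It is generated by $\theta_\pm=[\mathrm{VF}^+\times M^\pm]$.*
4. *If $k\ge3$ and $Y\in\mu\mathrm{VF}[k-1]$ is nonzero, then $[\mathrm{VF}^+\times Y]=e_{\mathrm{VF}}$.*

*Proof.* (1) Use $x\mapsto1-x$ for the sign. By (3.1) and rescaling, $e_I$ is idempotent. Now use absorption.

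(2) It suffices to treat two factors. For $H=M$ or $O$, the map
$$(x,y)\longmapsto\big(x/(x+y),\ (x+y)^2/2\big)\tag{3.2}$$
has Jacobian $1$ and carries $H^+\times H^+$ onto $E_H$. By (3.1), $[M^+\times O^-]+e_M=e_M$. As $M^+\times O^-$ contains $M^+\times M^-$, absorption gives $[M^+\times O^-]=e_M$. The other signs follow from (1).

(3) By Lemma 2.2 and rescaling, we may take $Y$ to be a sum of copies of $(0,1)$, $M^\pm$ and $O^\pm$. Each contains an interval, so $e_{\mathrm{VF}}$ is neutral. Inverses come from (3.1).

(4) Arguing fiberwise as in (3), we may take $Y$ to be a product as in (2), and then one with a factor $(0,1)$. The class is then idempotent, and by rescaling it lies both above and below $e_{\mathrm{VF}}$. ∎

In particular $[1+M]^2=0$ in $\mathbf K\mu_\Gamma\mathrm{VF}[2]$, for every $T$. This is incompatible with the two homomorphisms to $\mathbb F_3|\Gamma|[X]$ stated in [Y1, Theorem 5.29], which we do not use.

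### 3.2. Lifting from the residue field

Let $k\ge2$.

**Definition 3.4.** An object of $\mu\Bbbk[k]$ is a finite disjoint union of definable pairs $(U,\eta)$, where $U\subseteq\Bbbk^k$ and $\eta:U\to\mathrm{RV}$ has constant valuation, the *weight*. A morphism $(U,\eta)\to(V,\sigma)$ is a definable bijection $F$, up to dimension less than $k$, with $\eta=(\sigma\circ F)\,\mathrm{Jcb}\,F$. The *lift* of $(U,\eta)$ is $U^\sharp$ with the form $\eta\circ\mathrm{res}$. For $a\in S^\times$ we write $a$ for the constant form $\mathrm{rv}(a)$, and put $\mathbb A_a=[\Bbbk^k,a]$.

For an open interval $W\subseteq\Bbbk$, there is an increasing bijection $W^\sharp\to O$ with unit derivative such that the map and its derivative both induce functions on $W$. It can be composed from affine maps, $x-1/x$ and $1/(1-x)-1/x$. We call this *straightening* $W$.

**Lemma 3.5.** *If $B\subseteq\Bbbk^{k-1}$ has dimension $k-1$, then $[B\times\Bbbk^\pm,\pm a]=\mathbb A_a$ for all signs. For every definable $W\subseteq\Bbbk^k$, $[W,\pm a]+\mathbb A_a=\mathbb A_a$.*

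*Proof.* Rescaling the last coordinate shows that the first class depends only on $B$ up to orientation-preserving bijections defined almost everywhere. In this sense every open cell is equivalent to the cube, and the cube is equivalent to its mirror image and to two copies of itself. This proves the first claim.

After cutting and translating in the last coordinate, $W$ is a union of sets $B\times\Bbbk^\pm$ and bands $\{x\in B,\ 0<y<g(x)\}$. Such a band is absorbed by $B\times\Bbbk^+$ through translation. ∎

**Lemma 3.6.** *If $U\ne\emptyset$, $\dim U<k$, and $\eta$ has weight $v(a)$, then the lift of $(U,\eta)$ has class $e_{aM}$.*

*Proof.* We may assume that $\eta$ has constant sign and that $U$ is a graph over some $W\subseteq\Bbbk^{k-1}$. Subtracting a lift of the function and rescaling, we obtain $(W^\sharp\times M,\pm a)$.

For nonempty $W_1\subseteq\Bbbk$, straightening shows that $W_1^\sharp$ is $\Gamma$-isomorphic to a sum of copies of $M$ and $O$. Hence $W_1^\sharp\times M\cong(0,1)\times M$ by Lemma 3.3(2). Apply this fiberwise to each coordinate of $W$. ∎

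Let $\mathrm{Mod}[k]$ be the semigroup of definable modules under sum. For $k=2$, replace VF by the group $\mathbb Z^2$. Its zero is identified with VF, and its elements absorb all modules. By Lemma 3.3, there is a homomorphism $\mathrm{Mod}[k]\to\mathbf K_+\mu\mathrm{VF}[k]$ sending $I$ to $e_I$ and the basis of $\mathbb Z^2$ to $\theta_\pm$. Let $\mathcal N$ be its image, and let $\mathbb L_\Gamma$ be the induced map into $\mathbf K_+\mu_\Gamma\mathrm{VF}[k]$.

**Proposition 3.7.** *This map, together with the lifting of pairs of dimension $k$, induces a homomorphism*
$$\mathbb L:(\mathbf K_+\mu\Bbbk[k]\oplus\mathrm{Mod}[k])/{\equiv}\ \longrightarrow\ \mathbf K_+\mu\mathrm{VF}[k].$$

*Proof.* A nonempty $U$ contains a definable point, so its lift absorbs $e_{aM}$ by Lemma 3.6. Thus deleting a set of lower dimension does not change the class of the lift. Together with Lemma 3.3(2), this also gives (1.2).

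Let $\bar F$ be a morphism, and lift it to a definable map $F$. If $\xi$ is residually generic, so is $F(\xi)$, and $F$ respects the forms at $\xi$ by Lemma 2.5(2). Comparing ranks, $\xi=F^*(F(\xi))$ for some definable $F^*$. By Lemma 2.5, $F$ and $F^*$ are inverse bijections between $\xi+M^k$ and $F(\xi)+M^k$. So $F$ is a morphism after deleting the lifts of sets of lower dimension. ∎

A *module bundle* is a set $\{(x,y):x\in B,\ y\in G_x^+\}$ with form $\pm1$, where $B\subseteq\mathrm{VF}^{k-1}$ and $(G_x)$ is a definable family of modules. A form depending only on $x$ can be absorbed into $G_x$, up to sign.

**Lemma 3.8.** *Let $(U,\eta)$ have dimension $k$ and weight $v(a)$.*

1. *If its lift embeds in $E_I$ in $\mu_\Gamma\mathrm{VF}[k]$, then $a\in I$.*
2. *If its lift embeds in a module bundle $X$ in $\mu\mathrm{VF}[k]$, then $[U,\eta]+\mathbb A_a=\mathbb A_a$ and $e_{aO}\le[X]$.*

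*Proof.* Let $H$ be the embedding and $\xi\in U^\sharp$ residually generic. In (1), $a\asymp\mathrm{Jcb}\,H(\xi)\in I$ by Lemma 2.5(2).

For (2), put $K=S\langle\xi\rangle=S\langle H(\xi)\rangle$ and $K'=S\langle H_{<k}(\xi)\rangle$. By Lemma 2.3, $K'$ is generated by a residually generic tuple $h_{<k}$, and $K=K'\langle z\rangle$ with $z$ residually generic over $K'$. For some $c\in K'$, the pulled back form is
$$\pm dH_1\wedge\dots\wedge dH_k=a\,dh_1\wedge\dots\wedge dh_{k-1}\wedge d(cH_k).$$
The Jacobian of $(h_{<k},z)$ with respect to $\xi$ is a unit, so $c\,\partial H_k/\partial z$ is a unit.

By Lemma 2.5(3) over $K'$, we have $h_k:=cH_k-b\in O$ for some $b\in K'$. The induced map $\bar h$ embeds a definable neighborhood of $\mathrm{res}\,\xi$ in $(\Bbbk^k,a)$. Compactness and Lemma 3.5 give the first claim.

By Lemma 2.5(2) over $K'$, $1/c\in G_{H_{<k}}$. Hence, for some open $W\subseteq\Bbbk^{k-1}$, the map $(h_{<k},y)\mapsto(H_{<k},y/|c|)$ embeds $(W^\sharp\times O^+,\pm a)$ in $X$. By Lemma 3.5, $e_{aO}=\mathbb L\mathbb A_a\le[X]$. ∎

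## 4. Charts and modules

In this section $T$ has asymptotic integration.

**Terminology 4.1.** A *chart* is an object $(O^m,\eta\circ\mathrm{res})$, where $\eta$ has constant valuation and sign. A *chart family* over $B\subseteq\mathrm{VF}^j$ is an object on $B\times O^m$ whose fibers are charts. An object of dimension $k\ge2$ is *standard* if its class is a sum of classes of charts and an element of $\mathcal N$.

For a nonzero module $G$, the sets $G^\pm$ are *half-modules*. For $b>G$, the sets $\pm\{y:G<y<b\}$ are *collars*. The modules $aM$, $aO$ and VF are *plain*.

A collar contains a translate of the corresponding half-module. Adding that half-module, which we call *filling* the collar, gives an interval. An interval $(0,b)$ is the sum of a chart and the two half-modules $bM^\pm$.

**Lemma 4.2.**

1. *Let $n\in\mathcal N$ and $n\le x$. If $x+n$ is standard, or lies in $\mathcal N$, then the same holds for $x$.*
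2. *The class of a standard module bundle lies in $\mathcal N$.*

*Proof.* (1) There is $n'\in\mathcal N$ such that $n+n'$ is an idempotent below $n$. So $x=(x+n)+n'$.

(2) By Lemma 3.8(2), each chart that occurs is absorbed by some $e_{aO}$, which the bundle absorbs in turn. ∎

### 4.1. One variable

The next lemma implies that definable edges are edges of translates of modules; compare Freni's definable spherical completeness theorem [F2].

**Lemma 4.3.** *Let $C$ be a segment and $f$ a nowhere zero $T$-definable function. Then $(C,f)$ is a sum of charts, half-modules and collars. If a module $G$ that occurs is not plain, then $C\ne(0,1)$ and*
$$G(S)=\{s\in S:|s|<|f(x)|\}\quad\text{for $x$ at the edge of $C$}.$$
*Consequently, every object of $\mu\mathrm{VF}[1]$ is a sum of charts, half-modules and collars.*

*Proof.* We claim that each cut of $S$ lies in an interval with a $T$-definable coordinate $y$ in which the form is
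$$\mathrm{rv}(a)\,\eta(\mathrm{res}\,y)\,dy.\tag{4.1}$$
Here $a\in S^\times$, $\eta:\Bbbk\to\Bbbk^+$ is definable, and $\eta(\mathrm{res}\,y)$ is read as $1$ when $y\notin O$. Let $x$ realize the cut. It suffices to obtain (4.1) for both rings $O_1\subseteq O_2$ of $S\langle x\rangle$.

For a ring that is not residual, a constant multiple $F$ of an asymptotic primitive satisfies $F'\sim f$. By Lemma 2.3, this settles the case where $O_2$ is not residual.

Otherwise write $f\,dx=g\,d\xi$, with $\xi$ residually generic for $O_2$. If the cut is the edge of $C$, take $\xi=x$. There are three cases.

(a) *The $O_2$-value of $g$ is not a value of $S$.* Take $y=F$ from Lemma 2.7, with $a=\eta=1$. This works for $O_1$ too, since its maximal ideal is larger. The cut of $|y|$ is that of $|g|$, which bounds an $O(S)$-submodule of $S$.

(b) *$g\asymp a\in S$ for $O_2$, and $O_1=O_2$.* Take $y=\xi$, choosing the sign of $a$ suitably.

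(c) *$g\asymp a\in S$ for $O_2$, and $O_1\ne O_2$.* Choose $F$ with $F'\sim f$ for $O_1$. Then $dF/d\xi\asymp a$ for $O_2$. By Lemma 2.5, there is $b\in S$ such that $y=(F-b)/a$ is residually generic for $O_2$. Choose $\eta$ so that $\eta(\mathrm{res}\,y)$ is the $O_2$-residue of $f/F'$. For $O_1$, either $y$ is infinite or its residue is some $c\in\Bbbk(S)$. In the latter case reset $\eta(c)=1$. Then (4.1) holds for both rings, and the cut of $y$ is an edge of $O$ or of a residue class.

This proves the claim. By compactness, $C$ splits into finitely many convex pieces of the form (4.1). All are intervals except the one reaching the edge of $C$, for which we use the coordinate chosen at that cut.

Unless we are using (a) or the nonresidual case, cut each piece along the edges of $O$ and of at most two residue classes. This leaves a set $W^\sharp$, which is a chart by straightening, and convex sets with constant form. Scale every convex set with constant form so that the form is $1$, and cut it at interior points. We obtain intervals, half-modules and collars. A module that is not plain can arise only from (a) at the edge of $C$, and it is then as stated.

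The last assertion follows from Lemma 2.2. ∎

**Lemma 4.4.** *A chart family over $B\subseteq\mathrm{VF}$ is a sum of charts and of products $Y\times Z$, with $Y\in\mu\mathrm{VF}[1]$ and $Z$ a chart.*

*Proof.* Write the form as $\mathrm{rv}(g(x))\,\eta_x(\mathrm{res}\,\zeta)$, with $\eta_x:\Bbbk^m\to\Bbbk^+$. The function $\eta_x$ is definable over $\Bbbk(S\langle x\rangle)$. By Lemma 2.3 and compactness, we may partition $B$ and change its coordinate so that one of the following holds: $\eta_x$ is independent of $x$, or $B\subseteq O$ and $\eta_x$ depends only on $\mathrm{res}\,x$.

The first case is a product. In the second, the part over any single residue class is a product. So, by Lemmas 2.5 and 2.7, we may assume that $B=W^\sharp$ for an open interval $W$, and that one of the following holds throughout $B$:

* $\mathrm{rv}(g)$ has constant valuation and sign, and depends only on $\mathrm{res}\,x$;
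* there is a nowhere zero $T$-definable $C^1$ function $F$ with $F\prec F'\sim g$.

The first alternative gives a chart. In the second, we show that the family is isomorphic to $(B,g)\times O^m$. Work fiberwise over $\zeta$, and lift $\eta_x(\mathrm{res}\,\zeta)$ to a positive unit $u(x)$. By Lemma 2.5, we can make $u$ $T$-definable and $C^1$ on every residue class, with $u'\in O$: on the finitely many exceptional classes, take it constant. Then $(uF)'\sim ug$.

Since $F'/F\notin O$, the function $\log|F|$ changes by an infinite amount over every step of unit length. So the image under $F$ of a residue class is stable under multiplication by positive units. By the intermediate value theorem, $uF$ maps the class onto the same set. Hence $F^{-1}\circ(uF)$ is a morphism $(B,ug)\to(B,g)$. ∎

### 4.2. Two variables

**Lemma 4.5.** *Let $Y\in\mu\mathrm{VF}[1]$, let $Z$ be a one-dimensional chart, and let $G,H$ be nonzero definable modules with $H$ plain.*

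1. *$Y\times(0,1)$ is standard.*
2. *The classes of $H^\pm\times G^\pm$, $Z\times G^\pm$ and $Y\times H^\pm$ lie in $\mathcal N$.*
3. *Every chart family with one-dimensional base and fibers is standard.*

*Proof.* (1) Decompose $Y$ by Lemma 4.3. A half-module contributes some $e_I$. For a chart, decompose $(0,1)$ and use rescaling and Lemma 3.3(2). For a collar, fill it and use Lemma 4.2(1).

(2) Consider $H^\pm\times G^\pm$. By scaling and Lemma 3.3, we may assume that $H\in\{M,O\}$ and that $G$ is neither principal nor VF. Write $\{M,O\}=\{H_1,H_2\}$, where by Lemma 2.2 there is a $T$-definable increasing bijection $\chi:H_1^+\to G^+$.

The graph of $\chi$ cuts $H_1^+\times G^+$ into $\{y<\chi(x)\}$ and $\{x<\chi^{-1}(y)\}$. Each has the form treated in (1). So $n=[H_1^+\times G^+]$ lies in $\mathcal N$, by Lemma 4.2(2).

By (3.1), $[H_2^-\times G^+]+n=e_G$. In view of Lemma 4.2(1), it remains to show that $n\le[H_2^-\times G^+]$. This is clear if $H_1=M$. If $H_1=O$, let $x$ be at the edge of $O^+$. As $G$ is not principal, $\chi(x)/\epsilon\in G$ for some $\epsilon\in M^+(S\langle x\rangle)$. By Lemma 2.4 we may take $\epsilon\in S$. Since $\chi(x)>G(S)$, it follows that $\epsilon G=G$. Thus $n=[\epsilon O^+\times G^+]$, and $\epsilon O^+$ translates into $M^-$.

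The claim for $Z\times G^\pm$ follows by rescaling. For $Y\times H^\pm$, decompose $Y$ and fill the collars.

(3) By Lemma 4.4, it suffices to treat $Y\times Z$. Decompose $Y$, fill the collars, and apply (2). ∎

**Proposition 4.6.** *Every object of $\mu\mathrm{VF}[2]$ is standard.*

*Proof.* Apply Lemma 2.2 to the fibers and then to the base. This reduces us to a product of two segments with a $T$-definable form $f$. Using (3.2), we may assume that the product is $B\times(0,1)$ or $O^+\times M^+$.

For $B\times(0,1)$, apply Lemma 4.3 fiberwise over $B$. Only plain modules occur. We obtain chart families, products $Y\times H^\pm$ with $H\in\{M,O,\mathrm{VF}\}$, and families of collars. Filling a family of collars adds such a product and yields an object $Y'\times(0,1)$. By Lemmas 4.5 and 4.2(1), all the pieces are standard.

For $O^+\times M^+$, let $x$ and $y$ be at the edges of the two factors over $S$. By Lemma 2.4, each remains at its edge over the model generated by the other. So these conditions determine the type of $(x,y)$. A formula over $S$ therefore holds at $(x,y)$ exactly when it holds on a product of final parts of the two segments. In particular, the cut of $z=|f(x,y)|$ over $S$ is definable.

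We claim that, over $S\langle x\rangle$ or over $S\langle y\rangle$, the cut of $z$ is still $S$-definable. This is clear if $z\in S$. Otherwise the cut is an edge, because $S$ is cofinal in $S\langle x,y\rangle$. By Lemma 2.2, $z=\phi(\tau)$ with $\phi$ $T$-definable and monotone, and $\tau$ in the cut of $O(S)$. If $\tau\in O$, then $\tau$ is at the edge of $O^+$ over $S$, hence over $S\langle y\rangle$. If not, $1/\tau$ is at the edge of $M^+$ over $S$, hence over $S\langle x\rangle$. The claim follows.

Suppose it holds over $S\langle y\rangle$; the other case is symmetric. Apply Lemma 4.3 to the fiber over $y$. Each module that occurs is plain or $S$-definable. This decomposition spreads to a final part $\{y\in M^+:y>y_0\}$ of the base, which is a translate of $M^+$.

Compared with the first case, the only new pieces are $M^+\times G^\pm$, with $G$ fixed, and families of collars filled by these. Lemma 4.5 covers them. The remainder $O^+\times(0,y_0)$ falls under the first case. ∎

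### 4.3. Higher dimensions

**Proposition 4.7.** *For $k\ge2$, every object of $\mu\mathrm{VF}[k]$ is standard.*

*Proof.* We first show that module bundles have class in $\mathcal N$. For $k=2$, use Proposition 4.6 and Lemma 4.2(2). For $k\ge3$, apply this fiberwise over the first $k-2$ coordinates. The bundle becomes a sum of objects $\mathrm{VF}^+\times Y$ and $(0,1)\times X'$, with $X'$ a module bundle of dimension $k-1$. Conclude by induction and Lemma 3.3(4).

Next we show, by induction on $j$, that chart families of total dimension $k$ over subsets of $\mathrm{VF}^j$ are standard. The case $j=0$ is trivial, and the case $j=k$ is the proposition.

Apply Lemmas 4.4 and 4.3 fiberwise over the first $j-1$ coordinates. We obtain chart families over $\mathrm{VF}^{j-1}$, and families whose fibers are products of a chart with a half-module or a collar. Those with half-modules are module bundles. Filling the collars adds module bundles, and produces chart families over $\mathrm{VF}^{j-1}$ and further module bundles. Lemma 4.2(1) completes the induction. ∎

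## 5. Integration

From now on $T$ is arbitrary unless stated otherwise.

### 5.1. Blowups do not suffice

**Proposition 5.1.** *If $T$ is exponential and $k\ge1$, there are objects of $\mu\mathrm{RV}[k]$ that have isomorphic lifts but are not $\mu\mathrm{I_{sp}}$-congruent. The same holds for $\Gamma$-volume forms.*

*Proof.* An object in [Y1] is a triple $(U,f,\omega)$, with $f:U\to\mathrm{RV}^k$ finite-to-one. Put $w=v(\omega)+\sum_i v(f_i)$. Morphisms preserve $w$. A blowup replaces a point $u$ by points whose values are the $w(u)+\delta$, $\delta>0$. So the set $\{\gamma:\gamma>w(u)\text{ for some }u\}$ is an invariant of the congruence.

Take $\epsilon\in M^+(S)$. The group $A=\exp(\epsilon^{-1}M)$ contains $1+M$, so $(A,\epsilon/y)$ is the lift of an object with $w=v(\epsilon)$. The map $y\mapsto1+\epsilon\log y$ is a morphism from it onto $1+M$, which is the lift of an object with $w=0$. Multiply both by $(1+M)^{k-1}$. ∎

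### 5.2. The kernel

**Lemma 5.2.** *There is a homomorphism $\nu:\mathbf K_+\mu_\Gamma\mathrm{VF}[2]\to\mathbb Z^2$ sending $\theta_\pm$ to the standard basis. It vanishes on every $e_I$ and on all lifts from $\mu\Bbbk[2]$.*

*Proof.* Call a complete $T$-type $q$ in two variables over $S$ an *end* if the model it generates contains some $\tau$ in the cut of $O(S)$ and some $t>S$. By Lemma 2.4, any such $(\tau,t)$ is a basis, and $S\langle t\rangle$ does not realize the cut of $O(S)$. By Fact 2.1(2), $q$ has exactly two extensions to $T_{\mathrm{convex}}$. In $q_1$ no such $\tau$ lies in $O$, and in $q_2$ all of them do.

For a $T$-definable $f$, write $f\,dx\wedge dy=g\,d\tau\wedge dt$. Call $q$ *$\pm$-infinite* if $\pm g\ge1$ for some choice of $(\tau,t)$. Multiplying $g$ by a positive unit of either ring does not affect this, since $t$ can be scaled by elements of $S$. By Lemma 2.5(2), changing $\tau$ multiplies $g$ by such a unit, so $\tau$ may be prescribed. Changing $t$ preserves the sign of $g$. Put
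$$\nu_\pm(A,f)=\sum_{q\ \pm\text{-infinite}}\big(\mathbf 1_A(q_1)-\mathbf 1_A(q_2)\big).$$

This sum is finite. Indeed, $A$ is defined by $T$-formulas and finitely many conditions $h_i\in O$. If $A$ separates $q_1$ from $q_2$, we may take $\tau=|h_i|$ for some $i$. Then $q$ is given by a half-branch of the curve $|h_i|=\tau$ over $S\langle\tau\rangle$, at a point or at infinity. At all but finitely many points of the curve, the relative form $g\,dt$ is a continuous multiple of $dz$, for a local coordinate $z$. At such a point $|g|\ge1$ would force $t$ to be bounded.

The sum is additive in $A$ and ignores sets of lower dimension. It depends only on $f|_A$ up to positive units, and is invariant under $T$-definable diffeomorphisms. Forms and morphisms are piecewise $T$-definable, so $\nu=(\nu_+,\nu_-)$ is a homomorphism.

For $\mathrm{VF}^+\times M^\pm$, the only contributing end has $\tau=1/|y|$ and $t=x$, with $g=\pm\tau^{-2}$. Finally, $e_I$ is idempotent, and by Lemma 3.5 the $\Gamma$-class of a lift of weight $v(a)$ is absorbed by $e_{aO}$. ∎

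**Proposition 5.3.** *The maps $\mathbb L$ and $\mathbb L_\Gamma$ are injective.*

*Proof.* For $\mathbb L_\Gamma$, use Lemmas 3.8(1) and 5.2.

Suppose $\mathbb L(u,I)=\mathbb L(u',I')$. If $k=2$, then $I$ and $I'$ have the same image under $\nu$. If that image is nonzero, add its inverse to both sides, and add it back at the end. So we may assume that $I$ and $I'$ are modules.

Using (1.2), enlarge $I$ so that it contains $aM$ for every weight $v(a)$ of $u$, and contains $aO$ whenever $\mathbb A_a\le u$. Do the same for $I'$.

Consider an embedding $F$ of the lift of some $(U,\eta)$, of weight $v(a)$, in $\mathbb Lu'\sqcup E_{I'}$. By Lemma 2.5, up to lower dimension $U$ splits into open pieces of three kinds:

* $F$ maps the lift of the piece into $E_{I'}$;
* $F$ induces a map $\bar F$ into a component of $u'$, with identically zero Jacobian;
* $F$ induces such a map with nowhere zero Jacobian.

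The lift of a piece of the second kind also embeds in $E_{I'}$, by Lemma 3.6. By Lemma 3.8, pieces of the first two kinds occur only if $a\in I'$. Their classes $p$ satisfy $p+\mathbb A_a=\mathbb A_a$, and hence $(p,I')\equiv(0,I')$.

On the pieces of the third kind, $\bar F$ preserves forms, and $F$ preserves residual genericity. So $F^{-1}$ also induces a map almost everywhere, and $\bar F$ embeds their union in $u'$.

If there were $a\in I(S)\smallsetminus I'$, this analysis applied to $\mathbb L\mathbb A_a\le e_I$ would give $\mathbb A_a\le u'$. Then $a\in I'$, a contradiction. By symmetry, $I=I'$.

Now apply the analysis to the given isomorphism and to its inverse. The pieces of the third kind correspond to each other. If $w$ is their common class, then $(u,I)\equiv(w,I)\equiv(u',I)$. ∎

### 5.3. Necessity and the main theorems

**Proposition 5.4.** *Let $k\ge2$. If $\mathbb L_\Gamma$ is onto for every $S$, then $T$ has asymptotic integration.*

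*Proof.* It suffices to treat a positive $T$-definable $f$. For $J\subseteq\mathrm{VF}$ definable with any parameters, the $\Gamma$-class of $(J,f)\times(0,1)^{k-1}$ is idempotent. So it is $e_{I(J)}$ for a unique module $I(J)$. The assignment $I$ is additive and, by compactness, definable in families. It has two further properties.

(a) Let $F:J\to aO$ be definable and injective. If $f\preceq F'$, then $I(J)\subseteq aO$. If $f\prec F'$, then $I(J)\subseteq aM$. To see this, use the map $(x,y)\mapsto(F(x),yf(x)/F'(x))$ and Lemma 3.3(2).

(b) If $J$ is convex, $I(J)$ is the union of the $I(L)$ over closed bounded intervals $L\subseteq J$. Indeed, for $0\ne a\in I(J)$, an embedding of $(O^k,a)$ is $T$-definable and continuous on some closed box whose side lengths are units. The image of this box lies over some $L$.

*Step 1. If $J$ is definable and $x\in J\smallsetminus S$, there are $\Delta,h\in S\langle x\rangle$, one in $I(J)$ and the other in $O$, with $f\preceq\Delta h'$.*

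Let $H$ be the isomorphism onto $E_{I(J)}$, and let $\zeta\in(0,1)^{k-1}$ be residually generic over $S\langle x\rangle$. If $S\langle x\rangle$ has a residually generic generator $h$, then $\Delta=f/h'$ lies in $I(J)$ by Lemma 2.5(2).

Otherwise expand $\mathrm{Jcb}\,H$ along the $x$-column. This gives $f\preceq\Delta_j\,\partial_xH_j$ for some cofactor $\Delta_j$. By the same lemma, one of $\Delta_j,H_j$ lies in $I(J)$ and the other in $O$. Since $\Bbbk(S\langle x\rangle)=\Bbbk(S)$, Lemma 2.5(1) lets us replace $\zeta$ by a tuple from $S$.

*Step 2. If $f$ is continuous on a closed bounded interval $L$, then $I=I(L)$ is principal.*

We may assume that $L$ is definable. By (a), $I\ne\mathrm{VF}$. Suppose $I$ is not principal, and let $x$ realize a cut in $L$. By Lemma 2.2, one of the rings $O_1,O_2$ makes $I(S)$ cofinal in $I(S\langle x\rangle)$. Apply Step 1 with that ring.

Choose $a\in I(S)$ bounding whichever of $|\Delta|,|h|$ lies in $I$, and choose $b\in S$ with $b>O$ and $ab^2\in I$. A constant multiple $F$ of $h$ satisfies $f<|F'|$ and $|F|<ab^2$. These inequalities hold on an interval around the cut. By compactness and (a), $I$ is contained in a principal submodule of itself, a contradiction.

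*Step 3. Let $(J_y)$ be a definable family of convex sets with one end fixed and the other at $y$. Suppose $I(J_y)=\rho(y)O$ with $\rho$ definable, and $v\circ\rho$ is nonconstant on every set in a type $p$. Then $f\asymp\rho'$ at $p$.*

Take a convex set in $p$ on which $f$ and $\rho'$ are continuous, nonzero and $T$-definable, and on which one of $f\prec\rho'$, $f\asymp\rho'$, $f\succ\rho'$ holds throughout. Choose $y,y'$ in it with $\rho(y')\prec\rho(y)$, and let $L$ be the closed interval between them. Additivity gives $I(L)=\rho(y)O$.

Now (a) excludes $f\prec\rho'$. If $f\succ\rho'$, then $f/|\rho'|$ has a minimum $b>O$ on $L$. This gives $b\rho(y)\in I(L)$, which is also impossible.

*Step 4. There is an asymptotic primitive at every nonrealized type $q$ over $S$.*

Let $t$ realize $q$, and put $\Sigma=\{s\in S:s<t\}$. After reflection, we may assume that every set in $q$ meets $\Sigma$. By Steps 2 and 3, we are done unless $I([s,t])=a_sO$ with $a_s\in S$, for all large $s\in\Sigma$.

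Suppose $a_sO$ is eventually equal to $aO$. For large $s$, the set $J=\{y>s:I([s,y])\subseteq aO\}$ belongs to $q$, and $I(J)=aO$ by (b). Step 1 gives $F\in aO$ with $f\preceq F'$ at $t$. If $f\prec F'$, then (a) gives $I([s',t])\subseteq aM$ for large $s'\in\Sigma$, which is false. So $f\asymp F'$.

Suppose instead that $a_sO$ is not eventually constant. If $\Sigma$ is the trace on $S$ of a definable initial segment $J$, put $J_y=\{z\in J:z>y\}$. By (b), $I(J_s)=a_sO$ for large $s\in\Sigma$. So Step 3 applies to $q$.

If $\Sigma$ is not such a trace, apply Step 3 over $S\langle t\rangle$ to $J_y=[y,t]$ and to the type of all sufficiently large $s\in\Sigma$. We get an asymptotic primitive $\rho_t$ on a convex set containing all $s\geq s_0$ in $\Sigma$. Consider the set of $y$ such that some $\rho_{t'}$ is an asymptotic primitive on $(s_0,y)$. It is a definable initial segment containing $\Sigma$, so it contains a point of $S$ above $t$. For that point we can take $t'\in S$. ∎

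**Theorem 5.5.** *Let $T$ be any complete o-minimal theory extending that of real closed fields, and let $k\ge2$. The lifting maps*
$$\mathbb L:(\mathbf K_+\mu\Bbbk[k]\oplus\mathrm{Mod}[k])/{\equiv}\longrightarrow\mathbf K_+\mu\mathrm{VF}[k],\qquad \mathbb L_\Gamma:\mathrm{Mod}[k]\longrightarrow\mathbf K_+\mu_\Gamma\mathrm{VF}[k]$$
*are injective. The following are equivalent:*

1. *$T$ has asymptotic integration;*
2. *$\mathbb L$ is an isomorphism for every $S$;*
3. *$\mathbb L_\Gamma$ is an isomorphism for every $S$.*

*They hold for all theories in Corollary 2.9.*

*Proof.* Injectivity is Proposition 5.3. Proposition 4.7 shows that (1) implies (2). The $\Gamma$-class of a $k$-dimensional lift of weight $v(a)$ is $e_{aO}$: it is absorbed by $e_{aO}$ by Lemma 3.5, and it contains a copy of $e_{aO}$ by straightening a box. So (2) implies (3). Finally, (3) implies (1) by Proposition 5.4. ∎

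The integrals $\int_+$ of §1 are the inverses of these maps. They satisfy the change of variables formula by construction. By Remark 3.2, two families whose fibers have equal integrals have equal integrals.

**Theorem 5.6.** *Suppose $T$ has asymptotic integration.*

1. *For $k\ge3$, $\mathbf K\mu\mathrm{VF}[k]\cong\mathbf K\mu\Bbbk[k]$ and $\mathbf K\mu_\Gamma\mathrm{VF}[k]=0$. For $k=2$, each has an additional summand $\mathbb Z^2$.*
2. *Define $\mathrm{vol}(X)$ by $X\times(0,1)^3\cong_\Gamma E_{\mathrm{vol}(X)}$. This is a semiring homomorphism from $\mathbf K_+\mu_\Gamma\mathrm{VF}[*]$ onto the semiring of definable modules. It is a complete invariant in each dimension $k\ge3$, and in dimension two for objects with $\mathrm{vol}(X)\ne\mathrm{VF}$.*

*Proof.* For (1), groupify Theorem 5.5. The modules and the classes $\mathbb A_a$ are idempotent, so they vanish.

In (2), only multiplicativity remains to be checked. The product $E_I\times E_J$ contains a copy of $E_{abO}$ for all $a\in I(S)$ and $b\in J(S)$. Conversely, by Lemma 2.5(2), the Jacobian of a definable map into $E_I\times E_J$ lies in $IJ$ at every residually generic point. So $\mathrm{vol}(E_I\times E_J)=IJ$. ∎
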